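\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\title{Graph Eigenvalues and Forbidden Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong asked how large the $k$th largest adjacency eigenvalue $\lambda_k(G)$ of an $n$-vertex graph can be. The optimal constant is known for only six values of $k$. We determine it for triangle-free graphs and all large $k$, and for $K_{t+1}$-free graphs and infinitely many $k$. For $t\ge2$ and $k\ge k_0(t)$, every $K_{t+1}$-free graph satisfies
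\[
\lambda_k(G)\le\Bigl(1-\frac1t\Bigr)\frac{n}{2\sqrt{k-1}}.
\]
The constant is optimal exactly when $t=2$ or $k-1$ is a perfect square. We also prove a bound on $\lambda_1+\dots+\lambda_k$ that is optimal exactly when $k$ is a perfect square. Finally, we solve Hong's problem asymptotically in $k$ for every hereditary class of graphs. The answer depends only on the coloring number of the class.
\end{abstract}

\maketitle

\section{Introduction}

Write $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ for the adjacency spectrum of an $n$-vertex graph $G$. For a class $\cH$ of graphs, put
\[
c_k(\cH):=\sup\left\{\frac{\lambda_k(G)}{|V(G)|}:G\in\cH,\ |V(G)|\ge k\right\}.
\]
When $\cH$ consists of all graphs, we write $c_k$.

The problem of finding $c_k$ goes back to Hong~\cite{Hong93}. Nikiforov~\cite{Nik15} showed that $c_k\le1/(2\sqrt{k-1})$ and that $2\sqrt k\,c_k\to1$. Sivashankar, Tang, and Wakhare~\cite{STW26} improved the upper bound by relating $c_k$ to the maximal absolute projection constant. Their bound is attained when $\R^{k-1}$ contains $\binom k2$ equiangular lines, and as a result $c_k$ is known for $k\in\{1,2,3,4,8,24\}$. They also showed that the constant in Mohar's inequality $\lambda_1+\dots+\lambda_k\le(1+\sqrt k)n/2$ \cite{Mohar09} can be lowered for every $k\ge2$. Neither problem has been solved exactly for infinitely many $k$.

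Spectral Tur\'an theory asks the same questions for graphs with a forbidden clique. Wilf~\cite{Wilf86} proved that $\lambda_1(G)\le(1-1/t)n$ if $G$ is $K_{t+1}$-free, which contains Tur\'an's theorem. The second eigenvalue of such graphs was treated by Wang and Guo~\cite{WG26}. Liu, Tang, and Zhang~\cite{LTZ26} recently proved that the squares of all the positive eigenvalues sum to at most $(1-1/t)^2n^2$. This gives $\lambda_k(G)\le(1-1/t)n/\sqrt k$, whose leading constant is never smaller than the one for unrestricted graphs.

We show that forbidding $K_{t+1}$ multiplies the bounds of Nikiforov and Mohar by the Tur\'an density, with no error term. Throughout the paper,
\[
\tau:=1-\frac1t .
\]

\subsection*{Theorem~\ref{thm:main}}
Let $t\ge2$ and $n\ge k\ge k_0(t)$. Every $K_{t+1}$-free graph $G$ on $n$ vertices satisfies
\[
\lambda_k(G)\le\frac{\tau}{2\sqrt{k-1}}\,n
\qquad\text{and}\qquad
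\lambda_1(G)+\dots+\lambda_k(G)\le\frac{\tau(1+\sqrt k)}{2}\,n .
\]

\medskip
Unlike the bounds of Nikiforov and Mohar, these are attained for infinitely many $k$, and we can say for which.

\subsection*{Theorem~\ref{thm:sharp}}
Let $k\ge k_0(t)$. The first constant is optimal if and only if $t=2$ or $k-1$ is a perfect square. The second is optimal if and only if $k$ is a perfect square.

\medskip
In particular, Hong's problem for triangle-free graphs has the exact answer
\[
c_k(\text{triangle-free graphs})=\frac1{4\sqrt{k-1}}
\qquad\text{for all large }k.
\]
Some restriction on $k$ is necessary, since the $7$-cycle exceeds this value at $k=3$. Section~\ref{sec:discussion} extends the exact results to an arbitrary forbidden nonbipartite graph.

The factor $\tau$ is an instance of a general law. A class of graphs is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. We assume that it contains arbitrarily large graphs and omits some graph. Its \emph{coloring number} is the largest $t$ such that, for some $0\le a\le t$, the class contains every graph whose vertices can be split into $a$ cliques and $t-a$ independent sets. For example, the $K_{t+1}$-free graphs have coloring number $t$. Define $c_{-k}(\cH)$ and $c_k^*(\cH)$ like $c_k(\cH)$, using $-\lambda_{n-k+1}(G)$ and the $k$th largest singular value, respectively.

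\subsection*{Theorem~\ref{thm:hereditary}}
If $\cH$ is hereditary with coloring number $t$, then as $k\to\infty$,
\[
2\sqrt k\,c_k(\cH)\to\tau,\qquad
2\sqrt k\,c_{-k}(\cH)\to\tau,\qquad
2\sqrt k\,c_k^*(\cH)\to\sqrt\tau .
\]

\medskip
By a theorem of Alekseev~\cite{Alekseev92} and of Bollob\'as and Thomason~\cite{BT97}, such a class has $2^{(\tau+o(1))\binom n2}$ labeled members of order $n$. Thus the extremal higher eigenvalues of a hereditary class measure its entropy. We prove the corresponding statement for sums as well. This answers, asymptotically in $k$, Nikiforov's question on the largest Ky Fan $k$-norm in a monotone or hereditary class~\cite{Nik11}. He had treated the full trace norm of $t$-partite graphs in~\cite{NikTrace}.

Following~\cite{STW26}, we pass from eigenvalues to orthogonal projections and keep track of the slack in each inequality. For $t$-partite graphs, the resulting estimate follows from the Cauchy--Schwarz inequality and a block inequality of Ando and Lin~\cite{AL15}. The work lies in reducing to that case, which we do by the stability method of Simonovits~\cite{Sim68}. Section~\ref{sec:dnn} proves a stability version of the matrix inequality behind~\cite{LTZ26}. Section~\ref{sec:stability} applies it to a regular partition of $G$ instead of $G$ itself, which gains the missing factor of two and shows that a nearly extremal graph is nearly $t$-partite. To remove the error term, we distribute the slack among the vertices and show that an edge inside a part either has negative weight or is paid for by an endpoint.

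\section{From projections to eigenvalues of clique-free graphs}\label{sec:reduction}

This section reduces the following theorem to a statement about projections.

\begin{theorem}\label{thm:main}
For every $t\ge2$ there is $k_0(t)$ such that every $K_{t+1}$-free graph $G$ on $n\ge k\ge k_0(t)$ vertices satisfies
\begin{align}
\lambda_k(G)&\le\frac{\tau}{2\sqrt{k-1}}\,n,\label{eq:main-one}\\
\lambda_1(G)+\dots+\lambda_k(G)&\le\frac{\tau(1+\sqrt k)}2\,n.\label{eq:main-sum}
\end{align}
Equality in either bound forces $G$ to be $t$-partite with parts of equal size.
\end{theorem}

Let $A$ be the adjacency matrix of $G$, let $J$ be the all-ones matrix, and let $B:=2A-J$. The entries of $B$ are $\pm1$. Let $\cP_r(n)$ be the set of orthogonal projections of rank $r$ in $\R^{n\times n}$.

\begin{theorem}\label{thm:projection}
For every $t\ge2$ there is $r_0(t)$ with the following property. If $G$ is $K_{t+1}$-free, $r\ge r_0(t)$, $Q\in\cP_r(n)$, and $\theta\in\{0,1\}$, then
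\[
\tr\bigl((B+\theta J)Q\bigr)\le\tau(\sqrt r+\theta)\,n .
\]
Equality forces $G$ to be $t$-partite with parts of equal size.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Ky Fan's principle, the sum of the $r$ largest eigenvalues of a symmetric matrix $S$ is the maximum of $\tr(SQ)$ over $Q\in\cP_r(n)$. Since $B+J=2A$, the case $\theta=1$, $r=k$ gives \eqref{eq:main-sum}. For \eqref{eq:main-one}, take $\theta=0$ and $r=k-1$. Weyl's inequality and $\lambda_2(J)=0$ give
\[
2\lambda_k(G)\le\lambda_r(B)\le\frac1r\max_{Q\in\cP_r(n)}\tr(BQ)\le\frac{\tau n}{\sqrt r}.
\]
Equality in either bound gives equality in Theorem~\ref{thm:projection}.
\end{proof}

We use normalized notation from now on. The symbol $\E_u$ denotes the average over an index $u$. For matrices, $\E[\,\cdot\,]$ denotes the average over all entries, and \emph{all operations inside $\E[\,\cdot\,]$ are entrywise}. For $S\subseteq V(G)$, let $\mu(S):=|S|/n$. Given $Q\in\cP_r(n)$, choose $x_u\in\R^r$ with $Q_{uv}=\inner{x_u}{x_v}/n$, and put $X_{uv}:=\inner{x_u}{x_v}/\sqrt r$. Then, for every symmetric $S$,
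\begin{equation}\label{eq:model}
\E_u\,x_ux_u^\top=I_r,\qquad
\E[X^2]=1,\qquad
\tr(SQ)=n\sqrt r\;\E[SX].
\end{equation}

For a partition of an index set into $t$ parts, possibly empty, let $\chi$ be the matrix with entry $1$ on pairs in different parts and $0$ elsewhere. If the parts have relative sizes $\mu_1,\dots,\mu_t$, then
\begin{equation}\label{eq:chi}
\E[\chi]=\tau-\sum_{a=1}^t\Bigl(\mu_a-\frac1t\Bigr)^2 .
\end{equation}

\section{Doubly nonnegative matrices and greedy partitions}\label{sec:dnn}

A matrix is \emph{doubly nonnegative} if it is positive semidefinite and entrywise nonnegative. Let $R$ be a graph on $m$ vertices, identified with its adjacency matrix.

We use the greedy partition studied in~\cite{LTZ26}. Choose a uniformly random vertex, called a \emph{pivot}. Its non-neighbors, including the pivot itself, form the first block. Repeat inside the neighborhood of the pivot until no vertex remains. The pivots form a clique, so a $K_{t+1}$-free graph is split into at most $t$ blocks. Let $p_i$ be the probability that $i$ is a pivot, and let $q_{ij}$ be the probability that $i$ and $j$ lie in different blocks. Note that $p_i>0$, and that $q_{ij}>0$ on edges.

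\begin{lemma}[{Liu, Tang, and Zhang~\cite[Theorem~2.3]{LTZ26}}]\label{lem:harmonic}
For every vertex $i$ of $R$,
\[
\frac1{p_i}+\sum_{j\in N(i)}\frac1{q_{ij}}\le m .
\]
\end{lemma}

Appendix~\ref{app:harmonic} recalls their short proof. The inequality in the next proposition is also theirs. The stability statement is what we add.

\begin{proposition}\label{prop:dnn}
Let $R$ be $K_{t+1}$-free, and let $M$ be doubly nonnegative with $\E[M]=1$. Let $\sigma$ be a symmetric matrix with $0\le\sigma_{ij}\le R_{ij}$. Then
\[
\E[\sigma\sqrt M]\le\tau .
\]
If $t\ge2$ and $\E[\sigma\sqrt M]\ge\tau-\delta$ with $0<\delta\le1$, then some partition of $V(R)$ into $t$ parts satisfies
\[
\E[\chi\sigma^2]\ge\tau-40\sqrt\delta .
\]
\end{proposition}

\begin{proof}
\emph{A slack identity.}
Put $h_{ij}:=1/q_{ij}$ on edges and $h_{ij}:=0$ elsewhere, and let $g_i:=\E_jh_{ij}$. Lemma~\ref{lem:harmonic} gives $0<1-g_i\le1$ and $\E_i(1-g_i)^{-1}\le\sum_ip_i\le t$. Hence
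\begin{equation}\label{eq:alpha}
\E_i(g_i-\tau)^2\le\E_i\frac{(1-g_i-1/t)^2}{1-g_i}\le\tau-\E[h]=:\alpha .
\end{equation}

Let $S_1,\dots,S_t$ be the blocks of the greedy partition, padded with empty sets, and write $\mathbf E$ for expectation over this partition. Set $z_a:=\1_{S_a}-\1/t$ and $M(f,f'):=\E_{i,j}M_{ij}f_if'_j$. Since $\sum_az_a=0$, we have $\sum_aM(\1_{S_a},\1_{S_a})=1/t+\sum_aM(z_a,z_a)$. Therefore
\[
\beta:=\tau-\E[qM]=\mathbf E\sum_aM(z_a,z_a)\ge0 .
\]
Expanding the square gives
\[
\E\bigl[(\sqrt{qM}-\sigma\sqrt h)^2\bigr]+\E[(1-\sigma^2)h]+\alpha+\beta
=2\tau-2\,\E[\sigma\sqrt M].
\]
The four terms on the left are nonnegative, which proves the first claim. Under the hypothesis of the second claim, each is at most $2\delta$.

\emph{The rows of $M$ have nearly equal sums.}
Let $\rho_i:=\E_jM_{ij}$. By Cauchy--Schwarz and the bounds $\E[qM],\E[h]\le1$,
\begin{equation}\label{eq:qM-h}
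\E\bigl[|qM-h|\bigr]\le\E\bigl[|qM-\sigma^2h|\bigr]+2\delta\le2\sqrt{2\delta}+2\delta\le5\sqrt\delta .
\end{equation}
In every outcome, $\chi_{ij}=\tau-\sum_a\1_{S_a}(i)z_a(j)$. Thus for every sign vector $s$,
\[
\E_i\,s_i\bigl(\tau\rho_i-\E_jq_{ij}M_{ij}\bigr)=\mathbf E\sum_aM(s\1_{S_a},z_a)\le\sqrt\beta .
\]
Here we used Cauchy--Schwarz for the form $M$, together with $\sum_aM(s\1_{S_a},s\1_{S_a})\le\E[M]=1$. It follows that $\E_i|\tau\rho_i-\E_jq_{ij}M_{ij}|\le\sqrt{2\delta}$. Combining this with \eqref{eq:qM-h} and \eqref{eq:alpha} gives $\tau\,\E_i|\rho_i-1|\le8\sqrt\delta$. As $\tau\ge1/2$,
\begin{equation}\label{eq:rho}
\E_i|\rho_i-1|\le16\sqrt\delta .
\end{equation}

\emph{The graph $R$ is dense.}
The first pivot $w$ is uniform, and $z_1(i)=\tau-R_{wi}$. Hence
\[
\tau-\E_{w,i}R_{wi}\rho_i=\mathbf E\,M(\1,z_1)\le\sqrt\beta\le\sqrt{2\delta}.
\]
By \eqref{eq:rho}, $\E[R]\ge\tau-18\sqrt\delta$. On edges we have $2-h_{ij}\le q_{ij}\le h_{ij}$, so
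\[
\mathbf E\,\E[\chi\sigma^2]=\E[q\sigma^2]\ge2\,\E[R]-\E[h]-\E[(1-\sigma^2)h]\ge\tau-38\sqrt\delta .
\]
Some outcome of the greedy partition therefore has the required property.
\end{proof}

\section{A stability proof of the projection bound}\label{sec:stability}

We prove Theorem~\ref{thm:projection} in three steps. The first applies to every hereditary class.

\subsection{The graph of mixed pairs}

A pair $(U,U')$ of disjoint vertex sets is \emph{$\varepsilon$-regular} if all $S\subseteq U$ and $T\subseteq U'$ with $|S|\ge\varepsilon|U|$ and $|T|\ge\varepsilon|U'|$ have edge density within $\varepsilon$ of that of $(U,U')$. Szemer\'edi's regularity lemma~\cite{KS96} gives, for each $\varepsilon>0$, a number $m_0$ such that every graph on $n\ge m_0$ vertices has an \emph{$\varepsilon$-regular partition}. This is a partition $U_0,\dots,U_m$ with $1/\varepsilon\le m\le m_0$, $|U_0|\le\varepsilon n$, and $|U_1|=\dots=|U_m|$, in which at most $\varepsilon m^2$ pairs $(U_i,U_j)$ with $1\le i<j\le m$ fail to be $\varepsilon$-regular.

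We also need the induced embedding lemma used to count hereditary classes. For $K_{t+1}$-free graphs, the ordinary embedding lemma~\cite{KS96} would suffice.

\begin{lemma}[\cite{BT97}, see also \cite{ABBM11}]\label{lem:embedding}
For all positive integers $\ell,L$ and all $d>0$, there are $\varepsilon_0>0$ and $N$ with the following property. Suppose $G$ has $\ell$ disjoint vertex sets of the same size, at least $N$, all pairs of which are $\varepsilon_0$-regular with density in $[d,1-d]$. Then, for some $0\le a\le\ell$, every graph on at most $L$ vertices that can be split into $a$ cliques and $\ell-a$ independent sets is an induced subgraph of $G$.
\end{lemma}

Fix $0<\delta\le1/5$. In an $\varepsilon$-regular partition, call a pair of distinct indices $i,j\ge1$ \emph{mixed} if $(U_i,U_j)$ is $\varepsilon$-regular with density $d_{ij}\in[\delta^2,1-\delta^2]$. Let $R$ be the graph of mixed pairs on $\{1,\dots,m\}$. Put $\sigma_{ij}:=2\sqrt{d_{ij}(1-d_{ij})}$ on its edges and $\sigma_{ij}:=0$ elsewhere.

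\begin{lemma}\label{lem:mixed}
Let $\cH$ be hereditary with coloring number $t$, and let $0<\delta\le1/5$. There are $0<\varepsilon\le\delta^2$ and $r_1$ such that every $G\in\cH$ on $n\ge r\ge r_1$ vertices has an $\varepsilon$-regular partition with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The graph $R$ is $K_{t+1}$-free.
\item For each $Q\in\cP_r(n)$ there is a doubly nonnegative $M$ with $\E[M]=1$ and
\[
\bigl|\E[BX]\bigr|\le\E[\sigma\sqrt M]+4\delta .
\]
\item The $r$ largest singular values of $A$ sum to at most $(\frac12\sqrt\tau+3\delta)\sqrt r\,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $0\le a\le t+1$, some graph that splits into $a$ cliques and $t+1-a$ independent sets is missing from $\cH$. Let $L$ bound the orders of these graphs, and apply Lemma~\ref{lem:embedding} with $\ell=t+1$ and $d=\delta^2$. Take $\varepsilon=\min(\varepsilon_0,\delta^2)$. Choose $r_1\ge(m_0+1)/\delta^2$ so large that $n\ge r_1$ implies $|U_1|\ge N$. Then (a) holds.

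Let $W$ be obtained by averaging $A$ over each block $U_i\times U_j$, $0\le i,j\le m$. Both $W$ and $2W-J$ have rank at most $m+1$ and entries in $[-1,1]$. Their trace norms are therefore at most $\sqrt{m+1}\,n\le\delta\sqrt r\,n$. By \eqref{eq:model},
\[
\bigl|\E[(2W-J)X]\bigr|\le\delta .
\]

Put $Z:=2(A-W)$, so that $B=Z+(2W-J)$. On a block where $W=w$, the mean square of $Z$ is $4w(1-w)\le1$. The blocks that meet $U_0$, lie on the diagonal, or are irregular cover at most a $5\varepsilon$ fraction of the entries. On every other non-mixed block, the mean square is at most $4\delta^2$. Thus the non-mixed blocks contribute at most $9\delta^2$ to $\E[Z^2]$, and at most $3\delta$ to $\E[|ZX|]$.

For $i,j\ge1$, let $M'_{ij}$ be the mean of $X_{uv}^2$ over $U_i\times U_j$. The Schur product theorem shows that $M'$ is doubly nonnegative. With $c:=1-\mu(U_0)$, we have $c^2\E[M']\le1$. Rescaling $M'$ gives a doubly nonnegative $M$ with $\E[M]=1$ and $M\ge c^2M'$ entrywise. (If $M'=0$, take $M=J$.) By Cauchy--Schwarz on each block, the mixed blocks contribute at most $c^2\E[\sigma\sqrt{M'}]\le\E[\sigma\sqrt M]$ to $\E[|ZX|]$. This proves (b).

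Finally, Tur\'an's theorem gives $\E[Z^2]\le\E[R]+9\delta^2\le\tau+9\delta^2$. The $r$ largest singular values of $A=W+Z/2$ sum to at most $\delta\sqrt r\,n+\frac12\sqrt r\,\norm Z_F$, which gives (c).
\end{proof}

\subsection{Near equality forces a clean partition}

\begin{definition}
A partition $V_1,\dots,V_t$ of $V(G)$ is \emph{$\eta$-clean} if
\begin{enumerate}[label=(C\arabic*)]
\item every part has at least $n/(2t)$ vertices;
\item every vertex has at most $\eta n$ neighbors in its own part;
\item any two adjacent vertices in the same part have at most $\eta n$ common neighbors in some other part.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:clean}
Let $t\ge2$ and $0<\eta\le1/(4t)$. There are $\delta>0$ and $r_1$ such that, if $G$ is $K_{t+1}$-free and $\E[BX]\ge\tau-\delta$ for some $Q\in\cP_r(n)$ with $r\ge r_1$, then $G$ has an $\eta$-clean partition.
\end{lemma}

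\begin{proof}
Choose $\xi>0$ with $2t^3\xi\le\eta/2$ and $t^2\xi<2^{-t^2}(\eta/2)^t$. Choose $\delta\le1/5$ so small that $\zeta:=40\sqrt{5\delta}$ satisfies $\sqrt\zeta+4\delta^2\le\xi$. Apply Lemma~\ref{lem:mixed} to the class of $K_{t+1}$-free graphs. It gives $\E[\sigma\sqrt M]\ge\tau-5\delta$, so Proposition~\ref{prop:dnn} yields a partition of $V(R)$ with $\E[\chi\sigma^2]\ge\tau-\zeta$. By \eqref{eq:chi}, its parts have relative sizes within $\sqrt\zeta$ of $1/t$, and
\begin{equation}\label{eq:half}
\E[\chi(1-\sigma^2)]\le\zeta .
\end{equation}
Let $Y_1,\dots,Y_t$ be the corresponding unions of the sets $U_i$, with $U_0$ added to $Y_1$. Then $\mu(Y_a)\ge1/t-\xi$.

\emph{The pairs $(Y_a,Y_b)$ are quasirandom with density about $1/2$.}
Let $S\subseteq Y_a$ and $T\subseteq Y_b$, where $a\ne b$. For $i,j\ge1$, the sum of $B$ over $(S\cap U_i)\times(T\cap U_j)$ has absolute value at most
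\[
\Bigl(\sqrt{1-\sigma_{ij}^2}+2\varepsilon\Bigr)|U_i||U_j| .
\]
For a mixed pair, this follows from regularity and $1-\sigma_{ij}^2=(2d_{ij}-1)^2$. For any other pair it is trivial. Summing, using \eqref{eq:half}, and allowing $2\varepsilon$ for $U_0$, we get
\begin{equation}\label{eq:cut}
\bigl|\E[B\,\1_{S\times T}]\bigr|\le\sqrt\zeta+4\varepsilon\le\xi .
\end{equation}

Take sets $T_a\subseteq Y_a$ with $\mu(T_a)\ge\eta/2$ for $\ell\le t$ values of $a$. We claim that they contain a transversal $K_\ell$. Indeed, consider the average of $\prod_a\1_{T_a}(v_a)\prod_{a<b}A_{v_av_b}$ over independent uniform vertices $v_a$. Replace the factors $A_{v_av_b}$ by $1/2$ one at a time. After the other vertices are fixed, \eqref{eq:cut} shows that each replacement changes the average by at most $\xi$. The original average is thus at least $2^{-t^2}(\eta/2)^t-t^2\xi>0$.

\emph{Reassigning vertices.}
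Neighborhoods in $G$ are $K_t$-free. By the claim, each vertex $u$ has fewer than $\eta n/2$ neighbors in some set $Y_{a(u)}$. Put $V_a:=\{u:a(u)=a\}$. If $S=V_a\cap Y_b$ with $b\ne a$, then
\[
\E[B\,\1_{S\times Y_a}]\le\mu(S)\bigl(\eta-\mu(Y_a)\bigr)\le-\frac{\mu(S)}{2t},
\]
so $\mu(S)\le2t\xi$ by \eqref{eq:cut}. Hence at most $2t^3\xi n\le\eta n/2$ vertices change parts, and (C1) and (C2) follow. If $uv$ is an edge inside $V_a$, its common neighborhood is $K_{t-1}$-free. By the claim, it has fewer than $\eta n/2$ vertices in some $Y_b$ with $b\ne a$, and hence at most $\eta n$ in $V_b$. This is (C3).
\end{proof}

\subsection{Slack pays for the edges inside the parts}

Set
\[
\kappa:=\frac1{40t},\qquad\eta:=\Bigl(\frac{\kappa^2}{48}\Bigr)^2 .
\]
Fix $Q\in\cP_r(n)$, $\theta\in\{0,1\}$, and a partition $V_1,\dots,V_t$. Define
\[
P_a:=\E_v\,\1_{V_a}(v)\,x_vx_v^\top,\qquad
y_a:=\E_v\,\1_{V_a}(v)\,x_v,\qquad
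y:=\sum_ay_a .
\]
By \eqref{eq:model}, $\sum_aP_a=I_r$ and $\norm y\le1$. The \emph{defect} of a vertex $u$ is
\[
D_u:=\E_v\,\chi_{uv}(B_{uv}-X_{uv})^2
+\frac1r\sum_a\Bigl\lVert P_ax_u-\frac{x_u}t\Bigr\rVert^2
+\frac1r\sum_a\Bigl(\inner{x_u}{y_a}-\frac\theta t\Bigr)^2 .
\]
Let $\Delta_1,\Delta_2,\Delta_3$ be the averages over $u$ of these three terms, and let $\Delta_0:=\sum_a(\mu(V_a)-1/t)^2$.

\begin{lemma}\label{lem:slack}
If $t\ge2$, $r\ge\kappa^{-2}$, and the partition is $\eta$-clean, then
\[
\E[(B+\theta J)X]\le\tau+\frac{\theta\tau}{\sqrt r}-\frac14(\Delta_0+\Delta_1+\Delta_2+\Delta_3).
\]
If the left side equals $\tau+\theta\tau/\sqrt r$, then the parts are independent sets of equal size.
\end{lemma}

\begin{proof}
\emph{The $t$-partite estimate.}
Entrywise,
\[
B+\theta J=\chi B+\bigl(\theta-(1-\chi)\bigr)+2(1-\chi)A .
\]
By \eqref{eq:model}, $\Delta_2=\frac1r\sum_a\norm{P_a-I_r/t}_F^2=\frac1r\sum_a\norm{P_a}_F^2-\frac1t$. Therefore
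\[
\E[\chi X^2]=1-\frac1r\sum_a\norm{P_a}_F^2=\tau-\Delta_2 .
\]
Since $B_{uv}^2=1$, expanding $\Delta_1$ and using \eqref{eq:chi} gives
\[
\E[\chi BX]=\tau-\tfrac12(\Delta_0+\Delta_1+\Delta_2).
\]
Next, $r\Delta_3=\sum_a\norm{y_a}^2-2\theta\norm y^2/t+\theta/t$. As $t\ge2$ and $\norm y\le1$,
\begin{align*}
\sqrt r\;\E\bigl[(\theta-(1-\chi))X\bigr]
&=\theta\norm y^2-\sum_a\norm{y_a}^2\\
&=\theta\Bigl(1-\frac2t\Bigr)\norm y^2+\frac\theta t-r\Delta_3
\le\theta\tau-r\Delta_3 .
\end{align*}
Together these give
\begin{equation}\label{eq:partite}
\E[(B+\theta J)X]\le\tau+\frac{\theta\tau}{\sqrt r}-\frac12\Delta_0-\frac12\E_uD_u+2\,\E[(1-\chi)AX].
\end{equation}
It remains to bound the last term, which comes from the edges inside the parts.

\emph{Long vectors have large defect.}
Put $\phi_u:=\norm{x_u}/\sqrt r$, so that $\E_vX_{uv}^2=\phi_u^2$. For $u\in V_a$,
\[
\frac12\phi_u^2-\phi_u\sqrt{D_u}
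\le\frac1r\inner{x_u}{(I_r-P_a)x_u}
=\E_v\,\chi_{uv}X_{uv}^2
\le\bigl(1+\sqrt{D_u}\bigr)^2 .
\]
Thus $(\phi_u-\sqrt{D_u})^2\le3(1+\sqrt{D_u})^2$, and so
\begin{equation}\label{eq:length}
\phi_u\le2+3\sqrt{D_u}.
\end{equation}
Call $u$ \emph{good} if $D_u\le\kappa^2$ and \emph{bad} otherwise. By \eqref{eq:length}, a good vertex has $\phi_u\le3$, and a bad vertex has $\phi_u\le3D_u/\kappa^2$.

\emph{Inside edges between good vertices have negative weight.}
Let $u,v\in V_a$ be good and adjacent, and let $V_b$ be the part given by (C3). Write $(f,f')_b:=\E_w\1_{V_b}(w)f_wf'_w$, and let $B_u$ and $X_u$ denote rows. In the associated seminorm, $B_u$ has length at most $1$ and lies within $\kappa$ of $X_u$. Also,
\[
|(X_u,\1)_b|=\frac{|\inner{x_u}{y_b}|}{\sqrt r}\le\kappa+\frac1{\sqrt r}\le2\kappa,
\]
so $|(B_u,\1)_b|\le3\kappa$. The same holds for $v$. Condition (C3) says that $(B_u+\1,B_v+\1)_b\le4\eta$. With (C1), this yields
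\[
(X_u,X_v)_b\le(B_u,B_v)_b+3\kappa\le4\eta+9\kappa-\frac1{2t}.
\]
On the other hand, $(X_u,X_v)_b=\inner{x_u}{P_bx_v}/r$ differs from $\inner{x_u}{x_v}/(tr)$ by at most $\phi_u\sqrt{D_v}\le3\kappa$. Since $1/(2t)=20\kappa$ and $\eta\le\kappa$,
\[
\frac{\inner{x_u}{x_v}}{tr}\le4\eta+12\kappa-20\kappa<0 .
\]
Hence $X_{uv}<0$.

\emph{Bad vertices pay for their edges.}
By (C2) and Cauchy--Schwarz, every vertex $u$ satisfies $\E_v(1-\chi_{uv})A_{uv}|X_{uv}|\le\sqrt\eta\,\phi_u$. Only inside edges with a bad endpoint can contribute positively, so
\[
\E[(1-\chi)AX]\le2\sqrt\eta\;\E_u\1_{\{u\text{ bad}\}}\phi_u
\le\frac{6\sqrt\eta}{\kappa^2}\,\E_uD_u=\frac18\,\E_uD_u .
\]
Substituting into \eqref{eq:partite} proves the inequality.

If the left side equals $\tau+\theta\tau/\sqrt r$, then $\Delta_0=0$ and every defect vanishes. All vertices are then good, and an edge inside a part would make the last term of \eqref{eq:partite} negative.
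\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
Take $\delta$ and $r_1$ from Lemma~\ref{lem:clean} for the above $\eta$, and choose $r_0\ge\max(r_1,\kappa^{-2},4\delta^{-2})$. By \eqref{eq:model}, we must show that $\E[(B+\theta J)X]\le\tau+\theta\tau/\sqrt r$. This holds strictly unless
\begin{equation}\label{eq:near}
\E[(B+\theta J)X]\ge\tau-\frac\delta2 .
\end{equation}
Since $\E[X]=\norm y^2/\sqrt r\le\delta/2$, condition \eqref{eq:near} implies $\E[BX]\ge\tau-\delta$. Then $G$ has an $\eta$-clean partition, and Lemma~\ref{lem:slack} gives both the inequality and the equality statement.
\end{proof}

\section{Lower bounds from unbiased sets of vectors}\label{sec:lower}

\begin{theorem}\label{thm:sharp}
Let $t\ge2$, and let $k$ be sufficiently large in terms of $t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t=2$ or $k-1$ is a perfect square, then some $t$-partite graph attains \eqref{eq:main-one}. Otherwise the constant in \eqref{eq:main-one} can be lowered.
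\item If $k$ is a perfect square, then some $t$-partite graph attains \eqref{eq:main-sum}. Otherwise the constant in \eqref{eq:main-sum} can be lowered.
\end{enumerate}
\end{theorem}

We give the constructions here and prove the two converse statements in Appendix~\ref{app:nonsquare}. In each construction the vertices are vectors, and vectors in different parts have inner product $\pm1$. Two vertices are joined when they lie in different parts and have inner product $+1$. Replacing each vertex by $j$ independent copies multiplies the order and the nonzero eigenvalues by $j$, so each example gives arbitrarily large ones.

\subsection{Two parts in every dimension}\label{sec:bipartite}

Let $r\ge1$. The left part consists of the vectors $\pm e_1,\dots,\pm e_r$, each repeated $2^r$ times. The right part consists of the vectors in $\{\pm1\}^r$, each repeated $2r$ times. Call the resulting graph $G_r$. Both parts have size $n/2$, and the vectors in each part sum to zero. The sum of $xx^\top$ is $\frac n{2r}I_r$ on the left and $\frac n2I_r$ on the right. Hence the matrix $H$ of cross inner products has zero row and column sums, and it has $r$ nonzero singular values, all equal to $n/(2\sqrt r)$. The biadjacency matrix is $(J+H)/2$. The nonzero eigenvalues of $G_r$ are therefore
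\[
\pm\frac n4\ \text{ (once each)}\qquad\text{and}\qquad\pm\frac n{4\sqrt r}\ \text{ ($r$ times each)}.
\]
Taking $r=k-1$ gives equality in \eqref{eq:main-one} for $t=2$.

\subsection{Many parts in square dimensions}\label{sec:nets}

A \emph{$t$-net of order $s$} consists of $t$ partitions of an $s^2$-element set into $s$ \emph{lines} of size $s$, such that lines from different partitions share exactly one point. It is equivalent to $t-2$ mutually orthogonal Latin squares of order $s$. For fixed $t$, it exists for all large $s$ by the theorem of Chowla, Erd\H os, and Straus~\cite{CES60}. Placing signs on the lines of a design is a known way to obtain mutually unbiased bases~\cite{WB05} and equiangular tight frames~\cite{FMT12}. We use all sign patterns, so no Hadamard matrix is needed.

Let $V_a\subset\R^{s^2}$ consist of all vectors with entries $\pm1$ on one line of the $a$th partition and $0$ elsewhere. Then $n=ts2^s$, and
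\[
\sum_{x\in V_a}x=0,\qquad\sum_{x\in V_a}xx^\top=2^sI_{s^2}.
\]
The graph is regular of degree $\tau n/2$. For $z\in\R^{s^2}$, define $\hat z(x):=\inner xz$. If $x\in V_a$, then
\begin{equation}\label{eq:net}
(A\hat z)(x)=\sum_{b\ne a}\sum_{x'\in V_b}\frac{1+\inner x{x'}}2\inner{x'}z=(t-1)2^{s-1}\hat z(x).
\end{equation}
The functions $\hat z$ form a space of dimension $s^2$ orthogonal to $\1$. Hence $\lambda_{s^2+1}\ge\tau n/(2s)$, which attains \eqref{eq:main-one} for $k=s^2+1$.

For \eqref{eq:main-sum}, start with a $(t+1)$-net and let $e$ be the indicator vector of a line in the last partition. From each of $V_1,\dots,V_t$, keep the vectors with $\inner xe=1$. This keeps one vector from each pair $\pm x$. Now $n=ts2^{s-1}$, and in each part
\[
\sum xx^\top=2^{s-1}I_{s^2},\qquad\sum x=\sum x\inner xe=2^{s-1}e .
\]
Since $\hat e=\1$, the calculation in \eqref{eq:net} shows that $A$ acts on the functions $\hat z$ as the map $z\mapsto(t-1)2^{s-2}(z+\inner eze)$. As $\norm e^2=s$, its trace is
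\[
(t-1)2^{s-2}(s^2+s)=\frac{\tau(1+s)}2\,n .
\]
This attains \eqref{eq:main-sum} for $k=s^2$.

\section{Hereditary classes}

\begin{theorem}\label{thm:hereditary}
If $\cH$ is hereditary with coloring number $t\ge1$, then as $k\to\infty$,
\[
2\sqrt k\,c_k(\cH)\to\tau,\qquad
2\sqrt k\,c_{-k}(\cH)\to\tau,\qquad
2\sqrt k\,c_k^*(\cH)\to\sqrt\tau .
\]
The same limits hold if, in each definition, the $k$th value is replaced by the mean of the first $k$ values.
\end{theorem}

\begin{proof}
It suffices to bound the means from above and the $k$th values from below.

\emph{Upper bounds.}
Fix $0<\delta\le1/5$. For large $k$, Lemma~\ref{lem:mixed} and Proposition~\ref{prop:dnn} give, for all $G\in\cH$ and $Q\in\cP_k(n)$,
\[
2\,|\tr(AQ)|\le|\tr(BQ)|+n\le(\tau+4\delta)\sqrt k\,n+n .
\]
Ky Fan's principle now bounds the sums of the $k$ largest and the $k$ smallest eigenvalues. Lemma~\ref{lem:mixed}(c) does the same for singular values. Let $k\to\infty$ and then $\delta\to0$.

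\emph{Lower bounds.}
By Ramsey's theorem, $\cH$ contains arbitrarily large complete or edgeless graphs. All three constants are thus nonnegative, which settles $t=1$.

Let $t\ge2$. Every $t$-partite graph becomes a member of $\cH$ when suitable parts are turned into cliques. This changes $A$ by a matrix of rank at most $t$ plus a diagonal matrix of norm at most $1$. By Weyl's inequalities, the $k$th value of each kind in the new graph is at least the $(k+t)$th value in the old graph minus $1$. The loss of $1$ is negligible after a blowup. It is therefore enough to find $t$-partite examples.

For $c_k$, use the first graph of Section~\ref{sec:nets} with $s=\lceil\sqrt{k+t}\,\rceil$. For $c_{-k}$, join vectors in different parts when their inner product is $-1$. This changes the sign of the eigenvalue in \eqref{eq:net}.

For $c_k^*$, let $V_a$ consist of all tuples $(w_b)_{b\ne a}$, where $w_b$ is a left vertex of $G_r$ if $a<b$ and a right vertex if $a>b$. Join $w\in V_a$ to $w'\in V_b$ when $w_b$ and $w'_a$ are adjacent in $G_r$. Section~\ref{sec:bipartite} gives $2r$ orthogonal eigenvectors $f$ of $G_r$ that sum to zero on each side. For $a<b$, lift such an $f$ to the function equal to $f(w_b)$ on $V_a$, to $f(w'_a)$ on $V_b$, and to $0$ elsewhere. The coordinates of a tuple vary independently. Hence these lifts are pairwise orthogonal eigenvectors, with eigenvalues $\pm n/(2t\sqrt r)$. There are $t(t-1)r$ of them, and
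\[
\frac n{2t\sqrt r}=\frac{\sqrt\tau\,n}{2\sqrt{t(t-1)r}}.
\]
Taking $r=\lceil(k+t)/(t(t-1))\rceil$ completes the proof.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Other forbidden subgraphs}

The exact constants depend only on the chromatic number of the forbidden graph, as in the Erd\H os--Stone--Simonovits theorem.

\begin{corollary}
Let $F$ have chromatic number $t+1\ge3$, and fix $k$ sufficiently large in terms of $t$. Suppose that $t=2$ or that $k-1$ is a perfect square. Then, as $n\to\infty$, the maximum of $\lambda_k(G)/n$ over $F$-free graphs of order $n$ tends to $\tau/(2\sqrt{k-1})$.
\end{corollary}

\begin{proof}
Erd\H os, Frankl, and R\"odl~\cite{EFR86} showed that an $F$-free graph can be made $K_{t+1}$-free by deleting $o(n^2)$ edges. This moves every eigenvalue by $o(n)$, so Theorem~\ref{thm:main} gives the upper bound. Blowups of the graphs in Section~\ref{sec:lower}, padded with boundedly many isolated vertices, are $t$-partite and give the lower bound.
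\end{proof}

\subsection{Small values of \texorpdfstring{$k$}{k}}

Inequality \eqref{eq:main-one} does not hold for all $k$, since
\[
\lambda_3(C_7)=2\cos\frac{2\pi}7=1.246\ldots>1.237\ldots=\frac7{4\sqrt2}.
\]
Our threshold $k_0(t)$ comes from the regularity lemma and is very large. We do not know its true order of growth. We also do not know whether \eqref{eq:main-sum}, which is Wilf's inequality at $k=1$, holds for every $k$.

\subsection{The unrestricted problem}

Our results determine no new value of the unrestricted constant $c_k$. The proof does indicate why the clique-free problem admits exact answers so often. Equality in the bound of~\cite{STW26} prescribes the angle between every two distinct lines of a configuration. In Lemma~\ref{lem:slack}, angles are prescribed only between different parts, and each part need only be a tight frame with the appropriate mean. Maximal systems of equiangular lines are known in just five dimensions, whereas these weaker configurations exist in all large square dimensions.

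\appendix

\section{The local harmonic inequality}\label{app:harmonic}

For completeness, we give the argument of Liu, Tang, and Zhang~\cite{LTZ26}.

\begin{proof}[Proof of Lemma~\ref{lem:harmonic}]
We use induction on $m$. Put $U:=N(i)$. If $U$ is empty, then $p_i=1/m$ and we are done. For $w\in U$, consider the greedy partition of $R[N(w)]$. Let $p^w$ be the probability that $i$ is a pivot there. For $j\in U\cap N(w)$, let $q^w_j$ be the probability that $i$ and $j$ are separated there, and put $q^w_j:=1$ for $j\in U\setminus N(w)$. Conditioning on the first pivot gives
\[
mp_i=1+\sum_{w\in U}p^w,\qquad
mq_{ij}=|N(j)\setminus U|+\sum_{w\in U}q^w_j\quad(j\in U).
\]
The induction hypothesis in $R[N(j)]$ reads
\[
|N(j)\setminus U|\ge\frac1{p^j}+\sum_{w\in U}\Bigl(\frac1{q^j_w}-1\Bigr).
\]
Thus $mp_i$ and the numbers $mq_{ij}$ are at least the row sums of the positive matrix $K$, indexed by $\{i\}\cup U$, with
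\[
K_{ii}=1,\qquad K_{ij}=p^j,\qquad K_{ji}=\frac1{p^j},\qquad K_{jw}=q^w_j+\frac1{q^j_w}-1 .
\]
Its diagonal entries equal $1$. Opposite entries have product at least $1$, because for $b,c\in(0,1]$,
\[
\Bigl(c+\frac1b-1\Bigr)\Bigl(b+\frac1c-1\Bigr)=1+\frac{(1-b)(1-c)(1+bc)}{bc}.
\]
Let $f_j$ be the reciprocal of the $j$th row sum. By the AM--GM inequality, $\sum_jf_j=\sum_{j,w}K_{jw}f_j^2\ge(\sum_jf_j)^2$. Hence $\sum_jf_j\le1$, which gives the lemma.
\end{proof}

\section{Strictness in nonsquare dimensions}\label{app:nonsquare}

We prove the converse statements in Theorem~\ref{thm:sharp}. By the reduction in Section~\ref{sec:reduction}, they follow from the next proposition.

\begin{proposition}
Fix $r\ge r_0(t)$ and $\theta\in\{0,1\}$, and assume that $t\ge3$ or $\theta=1$. Suppose that $\E[(B+\theta J)X]\to\tau+\theta\tau/\sqrt r$ along a sequence of $K_{t+1}$-free graphs and projections of rank $r$. Then $r$ is a perfect square.
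\end{proposition}

\begin{proof}
Eventually \eqref{eq:near} holds, so the graphs have $\eta$-clean partitions. Lemma~\ref{lem:slack} shows that $\Delta_0,\dots,\Delta_3\to0$. As $r$ is fixed, $\mu(V_a)\to1/t$ and $P_a\to I_r/t$. For $u\in V_a$ we have
\[
\Bigl|\bigl(\E_v\chi_{uv}X_{uv}^2\bigr)^{1/2}-\bigl(1-\mu(V_a)\bigr)^{1/2}\Bigr|\le\sqrt{D_u},
\]
while $\E_v\chi_{uv}X_{uv}^2=(\tau+o(1))\phi_u^2$ uniformly in $u$. Therefore $\E_u(\phi_u-1)^2\to0$.

Consider the distribution of $r^{-1/4}x_u$ for uniform $u\in V_a$. By the last limit, these distributions have uniformly integrable second moments. Along a subsequence, they converge weakly to a probability measure $\nu_a$ on the sphere $\norm z^2=\sqrt r$ with second moment matrix $I_r/\sqrt r$. In particular, the support of $\nu_a$ spans $\R^r$. Since $\Delta_1\to0$, for $a\ne b$ we have
\[
\iint\bigl(|\inner z{z'}|-1\bigr)^2\,d\nu_a(z)\,d\nu_b(z')=0 .
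\]
Hence all inner products between the supports of $\nu_a$ and $\nu_b$ equal $\pm1$.

We next find a vector $z$ with $\norm z^2=\sqrt r$ whose inner products with the supports of $\nu_1$ and $\nu_2$ are all $\pm1$. If $t\ge3$, take any $z$ in the support of $\nu_3$. If $\theta=1$, then $\E_u(\inner{x_u}y-1)^2\le tr\Delta_3\to0$, and so $\norm y^2=\E_u\inner{x_u}y\to1$. In this case take a subsequential limit of $r^{1/4}y$.

Choose invertible $r\times r$ matrices $Y$ and $Z$ with columns in the supports of $\nu_1$ and $\nu_2$, respectively. Then
\[
\sqrt r=z^\top z=(z^\top Y)(Z^\top Y)^{-1}(Z^\top z).
\]
The entries of $z^\top Y$, $Z^\top Y$, and $Z^\top z$ are $\pm1$. Thus $\sqrt r$ is rational, and $r$ is a perfect square.
\end{proof}

\end{document}
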